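\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of well-posedness for the 3D Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}
\maketitle

\noindent {\bf Abstract.}\, We give an elementary proof of the theorem of Ribaud and Vento that the equation $\partial_tu+\Delta\partial_xu+u\partial_xu=0$ is locally well-posed in $H^s(\R^3)$, $s>1$, and in $B^{1,1}_2(\R^3)$. It rests on a single bilinear $L^2$ estimate for free waves, proved by computing the area of an annulus and the length of an interval. We also show that the auxiliary time-weighted norm which they attach to the Besov solutions can be infinite.

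\section{Introduction and main results}

This note is about the Cauchy problem for the Zakharov-Kuznetsov equation
\begin{equation}\label{zk}
\left\{\begin{array}{l} u_t+\Delta u_x+uu_x=0,\\ u(0)=u_0,\end{array}\right.
\end{equation}
where $u$ is a real function of $t$ and of $(x,y)\in\R\times\R^2$. The equation goes back to \cite{ZK}, where it models ion-acoustic waves in a plasma subject to a magnetic field. It reduces to the Korteweg-de Vries equation when $u$ does not depend on $y$. It conserves $\int u^2$ and $\int(|\nabla u|^2-u^3/3)$, whence the interest in data of regularity close to $H^1$.

In two dimensions, Faminskii \cite{F} obtained well-posedness in $H^1$ by the method of Kenig, Ponce and Vega \cite{KPV}. The range was extended to $s>3/4$ in \cite{LP}, to $s>1/2$ in \cite{GH,MP} and to $s>-1/4$ in \cite{K}.

In three dimensions, Linares and Saut \cite{LS} treated $s>9/8$. Ribaud and Vento \cite{RV} reached $s>1$ and the Besov space $B^{1,1}_2$, using local smoothing, maximal function estimates derived from a case analysis of oscillatory integrals, and three retarded estimates. Molinet and Pilod \cite{MP} proved global well-posedness for $s>1$ by way of a local theory in the atomic spaces $U^2$ and $V^2$. Herr and Kinoshita \cite{HK} covered the whole range $s>-1/2$ with Bourgain spaces and a nonlinear Loomis-Whitney inequality.

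Our aim is to prove the results of \cite{RV} without this machinery. Below, $X^s_T$ and $X_T$ are the resolution spaces of \cite{RV}, recalled in Section \ref{sec-not}. The first statement is Theorem 1.1 of that paper.

\begin{theorem}\label{th-sobolev}
Let $s>1$ and $R>0$. There is $T>0$ such that \eqref{zk} has exactly one solution in $X^s_T\subset C([0,T],H^s(\R^3))$ whenever $\|u_0\|_{H^s}\le R$. The map $u_0\mapsto u$ is Lipschitz from this ball into $X^s_T$.
\end{theorem}

The solution is constructed from one inequality for the free group $U(t)=e^{-t\Delta\partial_x}$: if $\widehat\psi$ is supported in the ball $B(0,M)$, then
\begin{equation}\label{main-est}
\|\partial_x(U(t)\varphi\; U(t)\psi)\|_{L^2(\R^4)}\lesssim M\|\varphi\|_{L^2}\|\psi\|_{L^2}.
\end{equation}
There is no condition on the frequency of $\varphi$, so all interactions are treated at once. The estimate puts the nonlinearity in $L^2_tH^s$, and Duhamel's formula then closes the argument. Since \eqref{main-est} has no loss, the same proof works at the endpoint.

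\begin{theorem}\label{th-besov}
Let $R>0$. There is $T>0$ such that, whenever $\|u_0\|_{B^{1,1}_2}\le R$, the problem \eqref{zk} has exactly one solution with
$$u\in C([0,T],B^{1,1}_2(\R^3)),\qquad uu_x\in L^1([0,T],B^{1,1}_2(\R^3)).$$
Every solution in $X_T$ belongs to this class, and so equals $u$. The map $u_0\mapsto u$ is Lipschitz from the ball into $C([0,T],B^{1,1}_2(\R^3))$.
\end{theorem}

Theorem 1.2 of \cite{RV} also asserts that $u$ always belongs to $X_T$. We omit this one clause because it is false. The time-weighted maximal estimate behind it fails by a logarithmic factor (Proposition \ref{prop-log}), and some data have no solution in any $X_T$ (Proposition \ref{prop-XT}). These two propositions are not used in the proofs of the theorems.

The closest precedents of \eqref{main-est} are the $L^4$ Strichartz estimate of Gr\"unrock \cite{G}, which exploits the Schr\"odinger structure in $y$, and the high-low bilinear estimates of \cite{MP}. Both kinds of estimate appear in \cite[Section 2.2]{HK}, and \eqref{main-est} could be deduced from them. Our observation is that it has a direct proof of a few lines when $\partial_x$ is left on the product, and that no other dispersive estimate is needed to solve the equation. The passage from free waves to solutions by superposition is borrowed from the work of Klainerman and Machedon on null forms \cite{KM}.

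Local smoothing and the maximal function serve only to check afterwards that the $H^s$ solution lies in $X^s_T$. For the maximal estimate, which is due to \cite{RV}, we give a short proof from an explicit formula for the kernel in polar coordinates. Polar coordinates were used in this way for dispersive estimates in \cite{HLRRW,S}.

Section \ref{sec-not} fixes the notation and the spaces. The estimates are proved in Section \ref{sec-lin} and the theorems in Section \ref{sec-th}.

\section{Notation}\label{sec-not}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on fixed exponents and cutoff functions. The variable dual to $\bar x=(x,y)$ is $\zeta=(\xi,\eta)\in\R\times\R^2$, and $U(t)$ is the Fourier multiplier $e^{it\omega(\zeta)}$, where $\omega(\zeta)=\xi|\zeta|^2$. We always take $0<T\le1$, and a subscript $T$ in a Lebesgue norm refers to $t\in[0,T]$.

Fix $p\in C_0^\infty(B(0,2))$ with $p\ge0$ and $p=1$ on $B(0,1)$. For $k\ge0$ let $P_k$ be the multiplier $p(2^{-k}\zeta)$ and let $\Delta_k=P_{k+1}-P_k$, whose symbol is supported in $2^k\le|\zeta|\le2^{k+2}$. We put $\Delta_{-1}=P_0$, and all dyadic indices start at $-1$. The letter $E$ stands for either of the two spaces of real data, with the norm
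$$\|\varphi\|_E=\big\|2^{sk}\|\Delta_k\varphi\|_{L^2}\big\|_{\ell^q_k},\qquad
\begin{cases}s>1,\ q=2&\text{if }E=H^s,\\ s=1,\ q=1&\text{if }E=B^{1,1}_2.\end{cases}$$
In both cases $E\hookrightarrow B^{1,1}_2\hookrightarrow H^1$, and $U(t)$ is a strongly continuous group of isometries of $E$.

We shall work in the space $Y_T$ of functions
\begin{equation}\label{def-Y}
u(t)=U(t)\varphi+\int_0^tU(t-t')F(t')\,dt',\qquad \|u\|_{Y_T}=\|\varphi\|_E+\|F\|_{L^1_TE}.
\end{equation}
Since $\varphi=u(0)$ and $F=u_t+\Delta u_x$, this is a copy of the Banach space $E\times L^1_TE$. It embeds in $C([0,T],E)$.

The spaces of \cite{RV} depend on parameters $0<\eps<s-1$ and $3/8\le\alpha<1/2$. Up to equivalence of norms, $X^s_T\subset C([0,T],H^s)$ and $X_T\subset C([0,T],B^{1,1}_2)$ are defined by the finiteness of
\begin{align*}
\|u\|_{X^s_T}&=\Big\|2^{sk}\|\Delta_ku\|_{L^\infty_TL^2}+2^{(s+1)k}\|\Delta_ku\|_{L^\infty_xL^2_{yT}}\\
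&\qquad\qquad+2^{(s-1-\eps)k}\|\Delta_ku\|_{L^2_xL^\infty_{yT}}\Big\|_{\ell^2_k},\\
\|u\|_{X_T}&=\sum_k\Big(2^{k}\|\Delta_ku\|_{L^\infty_TL^2}+2^{2k}\|\Delta_ku\|_{L^\infty_xL^2_{yT}}\Big)\\
&\qquad\qquad+\|P_0u\|_{L^2_xL^\infty_{yT}}+\sum_{k\ge0}\|t^\alpha\Delta_ku\|_{L^2_xL^\infty_{yT}}.
\end{align*}

Dyadic pieces will be summed by the usual paraproduct inequality.

\begin{lemma}\label{lem-sum}
For $u,v\in C([0,T],E)$,
$$\|\partial_x(uv)\|_{L^2_TE}\lesssim\Big\|2^{sj}\sum_{\max(i,l)=j}\|\partial_x(\Delta_iu\,\Delta_lv)\|_{L^2_TL^2}\Big\|_{\ell^q_j}.$$
\end{lemma}

\begin{proof}
Write $\partial_x(uv)=\sum_jw_j$ with $w_j=\sum_{\max(i,l)=j}\partial_x(\Delta_iu\,\Delta_lv)$. The spectrum of $w_j$ lies in $|\zeta|\le2^{j+3}$, so
$$2^{sk}\|\Delta_k\partial_x(uv)\|_{L^2_TL^2}\lesssim\sum_{j\ge k-2}2^{s(k-j)}\,2^{sj}\|w_j\|_{L^2_TL^2}.$$
Take the $\ell^q_k$ norm and use Young's inequality. Since $q\le2$, the $\ell^q_kL^2_T$ norm controls the $L^2_T\ell^q_k$ norm.
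\end{proof}

\section{Linear and bilinear estimates}\label{sec-lin}

We start from a form of Plancherel's theorem.

\begin{lemma}\label{lem-planch}
Let $\Phi$ be a real measurable function on a bounded measurable set $D\subset\R^n$. Assume that $|\Phi^{-1}(J)|\le A|J|$ for every interval $J$. Then
$$\int_\R\Big|\int_De^{it\Phi(z)}a(z)\,dz\Big|^2dt\le2\pi A\int_D|a(z)|^2dz.$$
\end{lemma}

\begin{proof}
The image of Lebesgue measure under $\Phi$ has density at most $A$. Hence, for a Schwartz function $h$,
$$\Big|\int_\R h(t)\int_De^{it\Phi}a\,dz\,dt\Big|=\Big|\int_D\widehat h(-\Phi)\,a\,dz\Big|\le A^{1/2}\|\widehat h\|_{L^2}\|a\|_{L^2}.$$
As $\|\widehat h\|^2_{L^2}=2\pi\|h\|^2_{L^2}$, the claim follows by duality.
\end{proof}

\begin{proposition}\label{prop-bil}
Estimate \eqref{main-est} holds for all $\varphi,\psi\in L^2(\R^3)$ such that $\widehat\psi$ is supported in $D=\{|\zeta|\le M\}$.
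\end{proposition}

\begin{proof}
Fix $\zeta=(\xi,\eta)$ with $\xi\neq0$. The spatial Fourier transform of $\partial_x(U(t)\varphi\,U(t)\psi)$ at $\zeta$ is a constant multiple of
$$\xi\int_De^{it\Phi(\zeta_1)}\widehat\varphi(\zeta-\zeta_1)\widehat\psi(\zeta_1)\,d\zeta_1,\qquad\Phi(\zeta_1)=\omega(\zeta_1)+\omega(\zeta-\zeta_1).$$
We claim that for every interval $J$,
\begin{equation}\label{est-level}
|\{\zeta_1\in D:\Phi(\zeta_1)\in J\}|\le8\pi M^2\xi^{-2}|J|.
\end{equation}

If $|\xi|\le4M$, fix $\xi_1$. The coefficient of $|\eta_1|^2$ in $\Phi$ is $\xi_1+(\xi-\xi_1)=\xi$, so $\Phi=\xi|\eta_1-b|^2+c$ with $b$ and $c$ independent of $\eta_1$. The condition $\Phi\in J$ thus confines $\eta_1$ to an annulus or disc of area at most $\pi|J|/|\xi|$. Integration over $|\xi_1|\le M$ gives the bound $2\pi M|J|/|\xi|$, which implies \eqref{est-level}.

If $|\xi|>4M$, fix $\eta_1$. On $D$ we have
$$-\partial_{\xi_1}\Phi=3(\xi-\xi_1)^2+|\eta-\eta_1|^2-3\xi_1^2-|\eta_1|^2\ge3(|\xi|-M)^2-3M^2\ge\xi^2,$$
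so $\xi_1$ is confined to an interval of length at most $|J|/\xi^2$. Integration over $|\eta_1|\le M$ gives \eqref{est-level} again.

By Lemma \ref{lem-planch}, the squared $L^2_t$ norm of the Fourier transform at $\zeta$ is therefore at most $CM^2\int|\widehat\varphi(\zeta-\zeta_1)\widehat\psi(\zeta_1)|^2d\zeta_1$. It remains to integrate in $\zeta$.
\end{proof}

The next two estimates, both from \cite{RV}, will place the solution in $X^s_T$.

\begin{proposition}\label{prop-lin}
For $\varphi\in L^2(\R^3)$, $k\ge-1$ and $\eps>0$,
\begin{align}
\label{smooth}\|U(t)\Delta_k\varphi\|_{L^\infty_xL^2_{yT}}&\lesssim2^{-k}\|\Delta_k\varphi\|_{L^2},\\
\label{max}\|U(t)\Delta_k\varphi\|_{L^2_xL^\infty_{yT}}&\lesssim2^{(1+\eps)k}\|\Delta_k\varphi\|_{L^2}.
\end{align}
\end{proposition}

\begin{proof}
For \eqref{smooth}, fix $x$ and use Plancherel's theorem in $y$. We must then bound $\int e^{it\omega}e^{ix\xi}\widehat{\Delta_k\varphi}\,d\xi$ in $L^2_T$ for fixed $\eta$. If $k=-1$, the Cauchy-Schwarz inequality suffices. If $k\ge0$, Lemma \ref{lem-planch} applies with $A=4^{-k}$, because $\omega$ is increasing in $\xi$ and $\partial_\xi\omega\ge|\zeta|^2\ge4^k$ on the support.

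For \eqref{max}, let $N=2^{k+2}$ and choose a real $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Set
$$K(t,\bar x)=\int_{\R^3}e^{i(\bar x\cdot\zeta+t\omega(\zeta))}\chi(|\zeta|/N)^2d\zeta,\qquad\kappa(x)=\sup_{|t|\le1,\ y\in\R^2}|K(t,x,y)|.$$
If $W\varphi=U(t)\chi(|\nabla|/N)\varphi$, then $WW^*$ is the space-time convolution with $(2\pi)^{-3}K$. By Young's inequality in $x$, it maps $L^2_xL^1_{yT}$ to $L^2_xL^\infty_{yT}$ with norm at most $\|\kappa\|_{L^1}$. Hence $W$ maps $L^2$ to $L^2_xL^\infty_{yT}$ with norm at most $\|\kappa\|_{L^1}^{1/2}$, and it suffices to show that $\|\kappa\|_{L^1}\lesssim N^{2+6\delta}$ for $0<\delta<1$.

On the sphere $|\zeta|=r$ the phase is the linear function $a_r\cdot\zeta$, where $a_r=(x+tr^2,y)$. Therefore
$$K(t,\bar x)=4\pi\int_0^{2N}\frac{\sin(r|a_r|)}{|a_r|}\,\chi(r/N)^2\,r\,dr.$$
Using $|\sin\theta|\le|\theta|^\delta$ and putting $\rho=r^2$, we find
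\begin{equation}\label{est-K}
|K(t,\bar x)|\lesssim N^\delta\int_0^{4N^2}|x+t\rho|^{\delta-1}d\rho\lesssim N^{2+\delta}|x|^{\delta-1}.
\end{equation}
The last step says that the mean of $|\cdot|^{\delta-1}$ over an interval with endpoint $x$ is $O(|x|^{\delta-1})$. This is clear if the length $L$ of the interval is at most $|x|/2$, and otherwise it holds because the mean is $O(L^{\delta-1})$.

We also have the crude bound $|K|\lesssim N^7x^{-2}$ for $|t|\le1$. It comes from two integrations by parts against $e^{ix\xi}$, since $\partial_\xi^2(e^{it\omega}\chi(|\zeta|/N)^2)=O(N^4)$. Using it for $|x|>N^5$, and \eqref{est-K} for $|x|\le N^5$, we obtain $\|\kappa\|_{L^1}\lesssim N^{2+6\delta}$.
\end{proof}

The loss in \eqref{max} cannot be removed, even away from $t=0$. To state this, put
$$|w|_T=\|\mathbf 1_{[T/2,T]}(t)\,w\|_{L^2_xL^\infty_{yT}},\qquad\Lambda_k(T)=\sup\big\{|U(t)\Delta_k\varphi|_T:\|\varphi\|_{B^{1,1}_2}\le1\big\}.$$
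Each $\Lambda_k(T)$ is finite by \eqref{max}.

\begin{proposition}\label{prop-log}
For large $k$ we have $\Lambda_k(T)\gtrsim\sqrt{Tk}$.
\end{proposition}

\begin{proof}
Let $N=2^{k+1}$ and let $\widehat\varphi$ be the indicator function of the symmetric set
$$\Omega=\big\{\zeta:\ N^{-1}\le|\xi|\le1,\ \ |\xi|\,\big||\zeta|^2-N^2\big|\le1\big\}.$$
Its sections at fixed $\xi$ are annuli of area $2\pi/|\xi|$, so $|\Omega|=4\pi\log N$. The set lies within distance $1$ of the sphere $|\zeta|=N$, on which the symbol of $\Delta_k$ equals $1$. Thus $\|\varphi\|_{B^{1,1}_2}\lesssim N|\Omega|^{1/2}$, and for large $k$ the symbol is at least $1/2$ on $\Omega$.

At $\bar x=(-N^2t,0)$ with $0\le t\le 1$, the phase $\bar x\cdot\zeta+t\omega(\zeta)=t\xi(|\zeta|^2-N^2)$ has modulus at most $1$ on $\Omega$. Hence the continuous function $|U(t)\Delta_k\varphi|$ is at least $c|\Omega|$ at these points. As $t$ runs over $[T/2,T]$, $x$ covers an interval of length $N^2T/2$. It follows that $|U(t)\Delta_k\varphi|_T\gtrsim T^{1/2}N|\Omega|$.
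\end{proof}

In particular, the bound $\|t^\alpha U(t)\Delta_k\varphi\|_{L^2_xL^\infty_{yT}}\lesssim2^k\|\Delta_k\varphi\|_{L^2}$ of \cite[Proposition 3.2]{RV} fails for every $\alpha\geq0$. The proof given there turns $U(t-t')$ into $U(t+t')$ by a reflection in space, but the reflection produces $U(t'-t)$.

We end the section by passing from free waves to $Y_T$.

\begin{proposition}\label{prop-Y}
There is $C_0$, independent of $T$, such that for $u,v\in Y_T$,
\begin{equation}\label{est-Y}
\|\partial_x(uv)\|_{L^2_TE}\le C_0\|u\|_{Y_T}\|v\|_{Y_T}.
\end{equation}
If $E=H^s$, we also have
\begin{equation}\label{est-YX}
\|u\|_{X^s_T}\lesssim\|u\|_{Y_T}.
\end{equation}
\end{proposition}

\begin{proof}
First let $u=U(t)\varphi$ and $v=U(t)\psi$. Proposition \ref{prop-bil} gives
$$\|\partial_x(\Delta_iu\,\Delta_lv)\|_{L^2_TL^2}\lesssim2^{\min(i,l)}\|\Delta_i\varphi\|_{L^2}\|\Delta_l\psi\|_{L^2}.$$
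By Lemma \ref{lem-sum},
$$\|\partial_x(uv)\|_{L^2_TE}\lesssim\|\varphi\|_E\|\psi\|_{B^{1,1}_2}+\|\varphi\|_{B^{1,1}_2}\|\psi\|_E\lesssim\|\varphi\|_E\|\psi\|_E.$$
This is \eqref{est-Y} for free waves, while \eqref{est-YX} for free waves is immediate from Proposition \ref{prop-lin} and the unitarity of $U(t)$.

By \eqref{def-Y}, a general $u\in Y_T$ is a superposition of truncated free waves:
\begin{equation}\label{superp}
u(t)=U(t)\varphi+\int_0^T\mathbf 1_{\{t>t'\}}\,U(t)\varphi_{t'}\,dt',\qquad\varphi_{t'}=U(-t')F(t'),
\end{equation}
with $\|\varphi\|_E+\int_0^T\|\varphi_{t'}\|_E\,dt'=\|u\|_{Y_T}$. A truncation in time increases neither the $L^2_TE$ norm nor the expression defining the $X^s_T$ norm. Inserting \eqref{superp} for $u$ and for $v$, we get both estimates from Minkowski's inequality.
\end{proof}

\section{Proofs of Theorems \ref{th-besov} and \ref{th-sobolev}}\label{sec-th}

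If $u\in C([0,T],E)$, then $\partial_x(u^2)\in C([0,T],H^{-1})$ because $H^1\subset L^4$. So $u$ solves \eqref{zk} in the sense of distributions if and only if
$$u=\mathcal Gu:=U(t)u_0-\frac12\int_0^tU(t-t')\partial_x(u^2)(t')\,dt'.$$
Such a solution belongs to $Y_T$ exactly when $uu_x\in L^1_TE$. We solve this equation in $Y_T$ for both choices of $E$ at once.

By \eqref{est-Y} and the Cauchy-Schwarz inequality in time, $\mathcal G$ maps $Y_T$ to itself and
\begin{equation}\label{est-contr}
\|\mathcal Gu-\mathcal Gv\|_{Y_T}=\tfrac12\|\partial_x(u^2-v^2)\|_{L^1_TE}\le\tfrac12C_0T^{1/2}\|u+v\|_{Y_T}\|u-v\|_{Y_T}.
\end{equation}
Let $\|u_0\|_E\le R$ and $T=\min(1,(6C_0R)^{-2})$. On the ball $\|u\|_{Y_T}\le2R$ the map $\mathcal G$ has Lipschitz constant at most $1/3$. It preserves this ball since $\|\mathcal G0\|_{Y_T}\le R$, and so it has a fixed point $u$ there.

Let $v$ be the fixed point for a second datum with $\|v_0\|_E\le R$, and put $w=u-v-U(t)(u_0-v_0)$. The inequality in \eqref{est-contr} gives $\|w\|_{Y_T}\le\frac13(\|u_0-v_0\|_E+\|w\|_{Y_T})$, that is,
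\begin{equation}\label{est-lip}
\|u-v-U(t)(u_0-v_0)\|_{Y_T}\le\tfrac12\|u_0-v_0\|_E.
\end{equation}
Thus the flow map is Lipschitz with values in $Y_T$.

Finally, uniqueness holds in the whole of $Y_T$, for any $T$. Let $u,v\in Y_T$ be solutions with the same datum, and choose $\tau\in(0,T]$ with $C_0\tau^{1/2}\|u+v\|_{Y_T}\le1$. Then \eqref{est-contr} forces $u=v$ on $[0,\tau]$. The norm \eqref{def-Y} on any subinterval of $[0,T]$ is at most the norm on $[0,T]$, so the argument can be repeated with the same step $\tau$.

\subsection{Well-posedness in $B^{1,1}_2(\R^3)$}\label{sec-besov}

To finish the proof of Theorem \ref{th-besov}, we only have to check that a solution in $X_T$ lies in $Y_T$. For $l\le j$ and $\alpha\ge0$, the inequalities of Bernstein and H\"older give
$$\|t^\alpha\partial_x(\Delta_ju\,\Delta_lu)\|_{L^2_TL^2}\lesssim2^j\|\Delta_ju\|_{L^\infty_xL^2_{yT}}\|t^\alpha\Delta_lu\|_{L^2_xL^\infty_{yT}}.$$
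Lemma \ref{lem-sum} with $v=t^\alpha u$ then yields, for either choice of $E$,
\begin{equation}\label{est-XY}
\|t^\alpha\partial_x(u^2)\|_{L^2_TE}\lesssim\big\|2^{(s+1)j}\|\Delta_ju\|_{L^\infty_xL^2_{yT}}\big\|_{\ell^q_j}\sum_l\|t^\alpha\Delta_lu\|_{L^2_xL^\infty_{yT}}.
\end{equation}
For $E=B^{1,1}_2$ the right-hand side is at most $\|u\|_{X_T}^2$. Since $\alpha<1/2$, we have $t^{-\alpha}\in L^2_T$, and hence $uu_x\in L^1_TB^{1,1}_2$. \qed

\subsection{Well-posedness in $H^s(\R^3)$, $s>1$}

By \eqref{est-YX}, the solution constructed above lies in $X^s_T$, and the flow map is Lipschitz with values in that space. Conversely, let $u\in X^s_T$ be a solution. For $E=H^s$ and $\alpha=0$, the right-hand side of \eqref{est-XY} is $O(\|u\|^2_{X^s_T})$, because $s-1-\eps>0$. Thus $u\in Y_T$, where uniqueness is already known. This proves Theorem \ref{th-sobolev}. \qed

\subsection{A remark on the space $X_T$}

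The proof of \eqref{est-YX} shows that, for the solution of Theorem \ref{th-besov}, every part of $\|u\|_{X_T}$ is finite except possibly the last sum. That sum too becomes finite, without the weight $t^\alpha$, once a factor $2^{-\eps k}$ is inserted. Some correction of this kind is necessary.

\begin{proposition}\label{prop-XT}
There is $u_0\in B^{1,1}_2(\R^3)$ for which \eqref{zk} has no solution in $X_T$, however small $T>0$ is.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the open unit ball of $E=B^{1,1}_2$, and let $S:\mathcal B\to Y_{T_0}$ be the flow map constructed above with $R=1$. Suppose that the statement is false. By Subsection \ref{sec-besov} and uniqueness, each $S(u_0)$ then lies in $X_T$ for all small $T$. So $\mathcal B$ is covered by the countably many sets
$$\big\{u_0\in\mathcal B:\ \sup_k|\Delta_kS(u_0)|_T\le n\big\},\qquad T\in\mathbb Q\cap(0,T_0],\quad n\in\mathbb N.$$
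From \eqref{superp} we have $|\Delta_kw|_T\le\Lambda_k(T)\|w\|_{Y_{T_0}}$, so these sets are closed in $\mathcal B$. By Baire's theorem, one of them contains a closed ball with some center $v_0$ and radius $r>0$. Applying \eqref{est-lip} to the data $v_0+\varphi$ and $v_0$, we get
$$|U(t)\Delta_k\varphi|_T\le2n+\tfrac12r\Lambda_k(T)\qquad\text{whenever }\|\varphi\|_E\le r.$$
The supremum of the left-hand side is $r\Lambda_k(T)<\infty$. Hence $\Lambda_k(T)\le4n/r$ for all $k$, which contradicts Proposition \ref{prop-log}.
\end{proof}

\end{document}
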